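\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A Short Proof of the Moderate Deviation Principles\\ for Mean Field Particle Models}
\author{Claude}
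\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the moderate deviation principles of Del Moral, Hu and Wu for discrete time mean field particle systems, both in the $\tau$-topology and uniformly over classes of functions. One change of measure gives a non asymptotic expansion of the Laplace transform. The principle in the $\tau$-topology follows directly from this expansion, without projective limits, and one duality formula identifies all the rate functions. The state spaces can be arbitrary measurable spaces.
\end{abstract}

\section{Introduction}

\subsection{Mean field particle models}

Let $E_0,E_1,\ldots$ be measurable spaces and let $\eta_0$ be a probability measure on $E_0$. For each $n\geq1$ and each probability measure $\mu$ on $E_{n-1}$, we are given a Markov kernel $K_{n,\mu}$ from $E_{n-1}$ to $E_n$. These data define a nonlinear flow
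\[
\eta_n=\Phi_n(\eta_{n-1}),\qquad \Phi_n(\mu):=\mu K_{n,\mu}.
\]
To approximate it, draw $\xi^1_0,\ldots,\xi^N_0$ independently from $\eta_0$. Given the $\sigma$-field $\Aa_{n-1}$ generated by the particles up to time $n-1$, draw the next generation independently according to
\[
\xi^i_n\sim K_{n,\eta^N_{n-1}}(\xi^i_{n-1},\cdot\,),\quad 1\leq i\leq N,
\qquad\text{where}\quad \eta^N_{n-1}:=\frac1N\sum_{j=1}^N\delta_{\xi^j_{n-1}}.
\]
These laws are assumed to depend measurably on the previous generation.

The basic example is the Feynman--Kac model with potentials $0<G_n\leq1$ and Markov kernels $M_n$, for which
\[
\Phi_n(\mu)(f)=\frac{\mu(G_{n-1}M_nf)}{\mu(G_{n-1})},\qquad
K_{n,\mu}f=G_{n-1}M_nf+(1-G_{n-1})\,\Phi_n(\mu)(f).
\]
Its particle system is a selection and mutation algorithm, used in filtering and in rare event simulation \cite{fk}.

Moderate deviations describe the errors $\eta^N_n-\eta_n$ of size between $N^{-1/2}$ and $1$. Empirical processes of independent samples were studied by Wu \cite{wu}, and particle filters, tested against finitely many functions, by Douc, Guillin and Najim \cite{dgn}. For general kernels $K_{n,\mu}$, Del Moral and Rio \cite{dmr} proved a central limit theorem and concentration inequalities. In the same setting, Del Moral, Hu and Wu \cite{dhw} obtained a moderate deviation principle in the $\tau$-topology over Polish state spaces, which is their main theorem, and a second one for processes indexed by a class of functions. For continuous time systems, see Budhiraja and Wu \cite{bw}.

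We reprove both theorems of \cite{dhw}. We keep the linearization and the moment bounds of \cite{dmr,dhw}, which we prove again, and the exponential martingale of \cite{dhw}. The simplifications are the following.
\begin{itemize}
\item The linearization error and the error in the conditional variance are put into one random variable, which is removed by Jensen's inequality under a tilted law. This replaces the separate exponential estimates and the transfer lemma of \cite{dhw}. No regularity of the composed maps $\Phi_n\circ\cdots\circ\Phi_p$ is needed.
\item The two deviation bounds are proved directly on the space of measures. The proof in \cite{dhw} passes through the G\"artner--Ellis and Dawson--G\"artner theorems to a space of finitely additive set functions, and returns by martingale convergence along partitions. Here countable additivity is read off the inequality $\mu(A)^2\leq 2I_n(\mu)\,\eta_n(A)$, where $I_n$ is the rate function. This also removes the Polish assumption.
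\item Exponential equicontinuity comes from a single moment, whose order is the speed of the deviation principle. This replaces the Laplace estimates for suprema in \cite[Appendix C]{dhw}.
\end{itemize}
The tools are classical, and their origins are indicated where they are used. The only probabilistic estimate quoted in the proof of the main theorem is Hoeffding's lemma. The second theorem also uses symmetrization and Dudley's entropy bound, as it does in \cite{dhw}.

\subsection{Outline of the paper}

Section~\ref{sec-results} contains the hypotheses and the statements. The Laplace expansion is proved in Section~\ref{sec-laplace}, and the main theorem in Section~\ref{sec-tau}. Section~\ref{sec-proc} deals with classes of functions. It uses a standard maximal inequality, recalled in the appendix.

\subsection{Some notation}

We write $\Pa(E)$, $\Ma(E)$ and $\Ma_0(E)$ for the probability measures, the finite signed measures, and the finite signed measures of mass zero on $E$. The space $\Ba(E)$ of bounded measurable functions has the supremum norm $\|f\|$, and $\osc(f)=\sup f-\inf f$. A bounded integral operator is a signed kernel of uniformly bounded total variation. We put $|\nu|_{\Ha}=\sup_{h\in\Ha}|\nu(h)|$ for a class of functions $\Ha$, and $\|Y\|_m=(\EE|Y|^m)^{1/m}$ for a random variable $Y$ and a real number $m\geq1$. An empty infimum is $+\infty$.

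The $\tau$-topology on $\Ma(E)$ is generated by the maps $\mu\mapsto\mu(f)$, $f\in\Ba(E)$. In \cite{dhw} only indicator functions are used. That topology is coarser, so our results hold for it too.

\section{Description of the main results}\label{sec-results}

\subsection{Regularity conditions}

Put $K_n=K_{n,\eta_{n-1}}$. To include time $0$ in the formulae, we let $E_{-1}$ be a single point, $\Aa_{-1}$ be trivial, and $K_{0,\mu}(x,\cdot\,)=\Phi_0(\mu)=\eta_0$. The following hypothesis is always in force.

\begin{description}
\item[(H1)] For each $n\geq1$ there are a constant $c_n$ and a bounded integral operator $\Da_n:\Ba(E_n)\to\Ba(E_{n-1})$, with $\Da_n1=0$, having the following property. For each $f\in\Ba(E_n)$ there are nonnegative measures $T_n(f,\cdot\,)$ on $\Ba(E_{n-1})$ and $R_n(f,\cdot\,)$ on $\Ba(E_{n-1})^2$ with
\[
\int\osc(h)\,T_n(f,dh)\leq c_n\osc(f),\qquad
\int\osc(g)\osc(h)\,R_n(f,d(g,h))\leq c_n\osc(f),
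\]
such that for all $\mu\in\Pa(E_{n-1})$, writing $\nu=\mu-\eta_{n-1}$,
\begin{align}
\|K_{n,\mu}f-K_nf\|&\leq\int|\nu(h)|\,T_n(f,dh),\label{lip}\\
|\Phi_n(\mu)(f)-\eta_n(f)-\nu(\Da_nf)|&\leq\int|\nu(g)\,\nu(h)|\,R_n(f,d(g,h)).\label{second}
\end{align}
\end{description}

This is hypothesis (H1) of \cite{dhw}, except that we require it only at the base point $\eta_{n-1}$. As there, it is understood that $(h,x)\mapsto h(x)$ is jointly measurable, so that Minkowski's integral inequality applies.

\subsection{Statement of the results}

\begin{defi}
The local and the global error fields are
\[
V^N_n=\sqrt N\,\big(\eta^N_n-\Phi_n(\eta^N_{n-1})\big),\qquad W^N_n=\sqrt N\,(\eta^N_n-\eta_n).
\]
With $\Da_{p,n}=\Da_{p+1}\cdots\Da_n$ and $\Da_{n,n}=\mathrm{Id}$, we define two nonnegative quadratic forms on $\Ba(E_n)$ by
\[
Q_n(f)=\eta_{n-1}\big(K_n(f^2)-(K_nf)^2\big),\qquad \Gamma_n(f)=\sum_{p=0}^nQ_p(\Da_{p,n}f).
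\]
\end{defi}

In the notation of \cite{dhw}, these forms are the variances $\EE(V_n(f)^2)$ and $\EE(W_n(f)^2)$ of the limiting Gaussian fields. We fix a speed $\alpha=\alpha(N)$ with $\alpha\to\infty$ and $\alpha/N\to0$.

\begin{defi}
Random elements $X_N$ of a topological space satisfy the large deviation principle (LDP) with good rate function $I\geq0$ if the sets $\{I\leq a\}$, $a<\infty$, are compact and
\[
\liminf_{N}\frac1\alpha\log\PP(X_N\in\Oa)\geq-\inf_{\Oa}I,\qquad
\limsup_{N}\frac1\alpha\log\PP(X_N\in\Ca)\leq-\inf_{\Ca}I
\]
for all open sets $\Oa$ and closed sets $\Ca$. For non measurable events, we use inner probability in the first bound and outer probability in the second. A sequence $Y_N$ satisfies the moderate deviation principle (MDP) if $Y_N/\sqrt\alpha$ satisfies the LDP.
\end{defi}

Our starting point is the following expansion.

\begin{theo}\label{th-laplace}
Fix $f_p\in\Ba(E_p)$ for $0\leq p\leq n$, and let $(Z_N,\sigma^2)$ be either of the pairs
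\[
\Big(\sum_{p=0}^nV^N_p(f_p),\ \sum_{p=0}^nQ_p(f_p)\Big),\qquad \big(W^N_n(f_n),\ \Gamma_n(f_n)\big).
\]
There are constants $C,\theta>0$ such that, for all $N\geq1$ and $0<t\leq\theta\sqrt N$,
\[
\Big|\log\EE e^{tZ_N}-\frac{t^2\sigma^2}2\Big|\leq C\,\frac{t+t^3}{\sqrt N}.
\]
In particular, $\alpha^{-1}\log\EE e^{\sqrt\alpha\,Z_N}\to\sigma^2/2$.
\end{theo}

This is a quantitative form of \cite[Theorem 2.4]{dhw}. The main result is \cite[Theorem 2.7]{dhw}, which we obtain with no assumption on the state spaces.

\begin{theo}\label{th-tau}
The sequence $(V^N_0,\ldots,V^N_n)$ satisfies the MDP in $\prod_{p=0}^n\Ma(E_p)$, for the product of the $\tau$-topologies, with good rate function
\[
I_{[0,n]}(\mu)=\sum_{p=0}^nI_p(\mu_p),\qquad I_p(\mu_p)=\sup_{f\in\Ba(E_p)}\Big(\mu_p(f)-\frac12Q_p(f)\Big).
\]
The sequence $W^N_n$ satisfies the MDP in $(\Ma(E_n),\tau)$ with good rate function
\begin{equation}\label{Jn}
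J_n(\nu)=\sup_{f\in\Ba(E_n)}\Big(\nu(f)-\frac12\Gamma_n(f)\Big)
=\inf\Big\{I_{[0,n]}(\mu):\ \sum_{p=0}^n\mu_p\Da_{p,n}=\nu\Big\}.
\end{equation}
\end{theo}

For the second result, let $\Fa$ be a nonempty class of measurable functions from $E_n$ to $[-1,1]$. Let $\Na(s,\Fa)$ be the supremum over $\mu\in\Pa(E_n)$ of the least number of $\LL_2(\mu)$-balls of radius $s$, centered in $\Fa$, that cover $\Fa$. For $r\geq0$ and $\delta>0$, put
\[
j_{\Fa}(r)=\int_0^r\sqrt{1+\log\Na(s,\Fa)}\,ds,\qquad
\Fa(\delta)=\big\{f-g:\ f,g\in\Fa,\ \eta_n((f-g)^2)<\delta^2\big\}.
\]
We need one condition on the class and one on the model.
\begin{description}
\item[(A1)] We have $j_{\Fa}(2)<\infty$, and $\Fa$ is separable: its members are pointwise limits of sequences from a fixed countable subclass.
\item[(A2)] For each $p\geq1$ and each class $\Fa$ on $E_p$ satisfying (A1), there are a class $\Fa'$ on $E_{p-1}$ satisfying (A1) and constants $b_1,b_2>0$ such that, for all $\mu\in\Pa(E_{p-1})$ and $\delta>0$,
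\[
|\Phi_p(\mu)-\eta_p|_{\Fa(\delta)}\leq b_2\,|\mu-\eta_{p-1}|_{\Fa'(b_1\delta)}.
\]
\end{description}
These are the conditions of \cite{dhw}. We have made the quantifier on $\Fa$ in (A2) explicit. It is needed there too, since Section 5 and Appendix C of that paper iterate the condition and apply it to classes of squares. The strict inequality in $\Fa(\delta)$ makes our suprema countable, by dominated convergence. Condition (A2) with the weak inequality of \cite{dhw} implies ours, on taking the supremum over $\delta'<\delta$.

Let $l_\infty(\Fa)$ be the space of bounded real functions on $\Fa$, with norm $|\cdot|_{\Fa}$. The next statement is \cite[Theorem 2.8]{dhw}.

\begin{theo}\label{th-proc}
Assume (A2), and let $\Fa$ be a class on $E_n$ satisfying (A1). Then $(W^N_n(f))_{f\in\Fa}$ satisfies the MDP in $l_\infty(\Fa)$ with good rate function
\begin{equation}\label{IF}
\begin{split}
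I_{\Fa}(v)&=\sup_{\Ga\subset\Fa\text{ finite}}\ \sup_{u\in\RR^{\Ga}}\Big(\sum_{g\in\Ga}u_g\,v(g)-\frac12\Gamma_n\Big(\sum_{g\in\Ga}u_g\,g\Big)\Big)\\
&=\inf\big\{J_n(\nu):\ \nu\in\Ma_0(E_n),\ \nu(f)=v(f)\text{ for all }f\in\Fa\big\}.
\end{split}
\end{equation}
\end{theo}

\section{Laplace expansions}\label{sec-laplace}

In this section $C$ is a constant that may change from line to line. It may depend on the model, the time horizon and the test functions, but not on $N$, $m$ or $t$.

\subsection{Some preliminary estimates}

Write $K^N_n=K_{n,\eta^N_{n-1}}$. Given $\Aa_{n-1}$, the variable $V^N_n(f)$ is a sum of $N$ independent centered terms, each lying in an interval of length $\osc(f)/\sqrt N$. Its conditional variance and log-Laplace transform are
\[
Q^N_n(f)=\eta^N_{n-1}\big(K^N_n(f^2)-(K^N_nf)^2\big),\qquad
\Lambda^N_n(f)=\log\EE\big(e^{V^N_n(f)}\,\big|\,\Aa_{n-1}\big).
\]
The log-Laplace transform of a variable lying in an interval of length $b$ has second derivative in $[0,b^2/4]$, which gives Hoeffding's lemma, and third derivative in $[-b^3,b^3]$. Indeed, both derivatives are central moments of a tilted law. Taylor's formula therefore yields
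\begin{equation}\label{taylor}
0\leq\Lambda^N_n(f)\leq\frac{\osc(f)^2}8,\qquad
\Big|\Lambda^N_n(f)-\frac12Q^N_n(f)\Big|\leq\frac{\osc(f)^3}{6\sqrt N}.
\end{equation}

\begin{lem}\label{lem-moments}
There are constants $C_n$ such that $\|W^N_n(f)\|_m\leq C_n\sqrt m\,\osc(f)$ for all $f\in\Ba(E_n)$ and all $N,m\geq1$.
\end{lem}

\begin{proof}
For nonconstant $f$, use $|x|^m\leq(m/(es))^m(e^{sx}+e^{-sx})$ with $s=2\sqrt m/\osc(f)$. The first bound in \eqref{taylor} gives $\|V^N_n(f)\|_m\leq\sqrt m\,\osc(f)$. As $W^N_0=V^N_0$, we can take $C_0=1$. For $n\geq1$,
\[
W^N_n(f)=V^N_n(f)+W^N_{n-1}(K_nf)+\sqrt N\,\eta^N_{n-1}(K^N_nf-K_nf).
\]
Put $S^N_n(f)=\int|W^N_{n-1}(h)|\,T_n(f,dh)$. By \eqref{lip}, Minkowski's inequality and induction,
\begin{equation}\label{S}
\sqrt N\,\|K^N_nf-K_nf\|\leq S^N_n(f),\qquad \|S^N_n(f)\|_m\leq c_nC_{n-1}\sqrt m\,\osc(f).
\end{equation}
Since $\osc(K_nf)\leq\osc(f)$, we can take $C_n=1+(1+c_n)C_{n-1}$.
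\end{proof}

\begin{lem}\label{lem-errors}
For $f\in\Ba(E_n)$, the errors
\[
\rho^N_n(f)=\sqrt N\Big(W^N_n(f)-\sum_{p=0}^nV^N_p(\Da_{p,n}f)\Big),\qquad
\Delta^N_n(f)=\sqrt N\big(Q^N_n(f)-Q_n(f)\big)
\]
satisfy $\|\rho^N_n(f)\|_m\leq Cm$ and $\|\Delta^N_n(f)\|_m\leq C\sqrt m$ for all $N,m\geq1$.
\end{lem}

\begin{proof}
Both errors vanish for $n=0$. For $n\geq1$, telescoping and \eqref{second} give
\begin{align*}
|\rho^N_n(f)|&=\Big|\sum_{p=1}^n\sqrt N\,\big(W^N_p-V^N_p-W^N_{p-1}\Da_p\big)(\Da_{p,n}f)\Big|\\
&\leq\sum_{p=1}^n\int|W^N_{p-1}(g)\,W^N_{p-1}(h)|\,R_p(\Da_{p,n}f,d(g,h)).
\end{align*}
By Cauchy--Schwarz and Lemma~\ref{lem-moments}, the integrand has $\LL_m$ norm at most $2mC_{p-1}^2\osc(g)\osc(h)$. This proves the first bound. The second follows from Lemma~\ref{lem-moments} and \eqref{S}, because
\[
|\Delta^N_n(f)|\leq\big|W^N_{n-1}\big(K_n(f^2)-(K_nf)^2\big)\big|+S^N_n(f^2)+2\|f\|\,S^N_n(f).\qedhere
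\]
\end{proof}

\subsection{Proof of Theorem~\ref{th-laplace}}

In both cases we can write
\[
Z_N=\sum_{p=0}^nV^N_p(g_p)+\frac\rho{\sqrt N},\qquad\sigma^2=\sum_{p=0}^nQ_p(g_p).
\]
In the first case $g_p=f_p$ and $\rho=0$. In the second, $g_p=\Da_{p,n}f_n$ and $\rho=\rho^N_n(f_n)$. Put $\Delta=\sum_p\Delta^N_p(g_p)$ and $U=|\rho|+\Delta^2$. By Lemma~\ref{lem-errors}, $\|U\|_m\leq Cm$. Expanding the exponential and using $m^m\leq e^mm!$, we find $\theta>0$ such that $\EE e^{2\theta U}\leq2$ for all $N$.

Let $\e=t/\sqrt N\leq\theta$. We use Cram\'er's change of measure in its martingale form (see \cite{gh}), with density
\[
L=\exp\sum_{p=0}^n\big(V^N_p(tg_p)-\Lambda^N_p(tg_p)\big).
\]
Successive conditioning and the first bound in \eqref{taylor} give
\[
\EE L=1,\qquad \EE L^2\leq\EE\exp\sum_{p=0}^nV^N_p(2tg_p)\leq e^{Ct^2}.
\]
Define $Y$ by $e^{tZ_N-t^2\sigma^2/2}=Le^Y$. By the second bound in \eqref{taylor},
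\[
|Y|=\Big|\e\rho+\sum_{p=0}^n\Big(\Lambda^N_p(tg_p)-\frac{t^2}2Q_p(g_p)\Big)\Big|
\leq\e\Big(|\rho|+\frac{t|\Delta|}2+Ct^2\Big)\leq\e\,(U+Ct^2).
\]
Apply Jensen's inequality twice under the probability $L\,d\PP$, and then Cauchy--Schwarz:
\begin{align*}
\big|\log\EE(Le^Y)\big|\leq\log\EE(Le^{|Y|})&\leq C\e t^2+\frac\e\theta\log\EE(Le^{\theta U})\\
&\leq C\e t^2+\frac\e{2\theta}\log\big(\EE L^2\;\EE e^{2\theta U}\big)\leq C\e\,(1+t^2).
\end{align*}
This is the required estimate.\qed

\section{Moderate deviations in the $\tau$-topology}\label{sec-tau}

\subsection{A duality formula}

Let $E$ be a measurable space. We call a nonnegative quadratic form $Q$ on $\Ba(E)$ \emph{regular} if $Q(f_k)\to0$ for every uniformly bounded sequence $f_k$ tending to $0$ pointwise. We write $Q(\cdot,\cdot)$ for the associated symmetric bilinear form, and
\[
Q^*(\mu)=\sup_{f\in\Ba(E)}\Big(\mu(f)-\frac12Q(f)\Big),\qquad\mu\in\Ma(E).
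\]

\begin{lem}\label{lem-dual}
Let $Q$ be regular. Let $S$ be a real vector space, and let $A:S\to\Ba(E)$ and $\ell:S\to\RR$ be linear. Then
\[
\sup_{u\in S}\Big(\ell(u)-\frac12Q(Au)\Big)=\inf\big\{Q^*(\mu):\ \mu\in\Ma(E),\ \mu\circ A=\ell\big\},
\]
and the infimum is attained when it is finite.
\end{lem}

\begin{proof}
The inequality $\leq$ is clear. Suppose that the left side equals $a<\infty$. Replacing $u$ by its real multiples gives $|\ell(u)|\leq\sqrt{2aQ(Au)}$. So $Au\mapsto\ell(u)$ is a well defined linear form on $A(S)$, dominated by the seminorm $\sqrt{2aQ}$. By Hahn--Banach it extends to a linear form $\mu$ on $\Ba(E)$ with
\[
|\mu(f)|\leq\sqrt{2aQ(f)}\leq a+\frac12Q(f).
\]
By regularity, $\mu$ is continuous under bounded pointwise convergence. Hence $B\mapsto\mu(1_B)$ is countably additive, and $\mu$ is integration against this finite signed measure. The last display gives $Q^*(\mu)\leq a$.
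\end{proof}

\subsection{A deviation theorem for random measures}

The next proposition is a quadratic case of the abstract G\"artner--Ellis theory \cite[Sections 4.5 and 4.6]{dz}, and it has a short direct proof. The upper bound uses compactness and a finite covering by half-spaces, in the spirit of de Acosta \cite{da85,da94}. The lower bound is the usual tilting argument.

\begin{prop}\label{prop-ldp}
Let $Q$ be regular. Let $X_N$ be random finite signed measures on $E$ such that, for each $f\in\Ba(E)$, the variable $X_N(f)$ is measurable and
\begin{equation}\label{limit}
\frac1\alpha\log\EE e^{\alpha X_N(f)}\longrightarrow\frac12Q(f).
\end{equation}
Then $X_N$ satisfies the LDP in $(\Ma(E),\tau)$ with good rate function $Q^*$.
\end{prop}

\begin{proof}
\emph{Compactness.} Fix $a\geq0$. The set $\{Q^*\leq a\}$ is the intersection of the half-spaces
\[
H_f=\Big\{\mu\in\Ma(E):\ \mu(f)\leq a+\frac12Q(f)\Big\},\qquad f\in\Ba(E).
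\]
Consider an ultrafilter on $\Ma(E)$ that contains every $H_f$. The function $\mu\mapsto\mu(f)$ is bounded on $H_f\cap H_{-f}$, so it has a finite limit $\ell(f)$ along the ultrafilter. The map $\ell$ is linear and $\ell\leq a+Q/2$. By Lemma~\ref{lem-dual} with $A=\mathrm{Id}$, it is a measure. Thus the ultrafilter converges to a point of $\{Q^*\leq a\}$. In particular, this set is compact.

\emph{Upper bound.} Let $\Ca$ be closed and $0\leq a<\inf_{\Ca}Q^*$. If $\Ca$ met every finite intersection of the $H_f$, some ultrafilter would contain $\Ca$ and all the $H_f$. Its limit would lie in $\Ca\cap\{Q^*\leq a\}$, which is empty. So $\Ca$ is covered by the complements of finitely many $H_f$. For each of them, Markov's inequality and \eqref{limit} give
\[
\PP(X_N\notin H_f)\leq e^{-\alpha(a+Q(f)/2)}\,\EE e^{\alpha X_N(f)}=e^{-\alpha(a+o(1))}.
\]
Add these bounds and let $a$ increase to $\inf_{\Ca}Q^*$.

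\emph{Lower bound.} Let $\Oa$ be open and let $\mu\in\Oa$ have $Q^*(\mu)<\infty$. Choose $f_1,\ldots,f_d$ such that $\Oa$ contains $\{\nu:\max_i|(\nu-\mu)(f_i)|<\delta\}$ for all small $\delta>0$, and let $S$ be their span. Since $Q^*(\mu)<\infty$, we have $\mu(f)=0$ whenever $Q(f)=0$. As $S$ is finite dimensional, there is thus $g\in S$ with $\mu(f)=Q(g,f)$ for all $f\in S$.

Let $\widetilde\PP$ be the probability with density proportional to $e^{\alpha X_N(g)}$. For $f\in S$ and $s\in\RR$,
\[
\frac1\alpha\log\widetilde\EE e^{\alpha s(X_N-\mu)(f)}\longrightarrow\frac12Q(g+sf)-\frac12Q(g)-sQ(g,f)=\frac{s^2}2Q(f).
\]
Markov's inequality, with small $s$ of either sign, shows that $\widetilde\PP(|(X_N-\mu)(f)|\geq\delta)\to0$. Let $\Omega_N$ be the event that $|(X_N-\mu)(f)|<\delta$ for all $f\in\{g,f_1,\ldots,f_d\}$. Then $\Omega_N\subset\{X_N\in\Oa\}$ and $\widetilde\PP(\Omega_N)\to1$. Moreover,
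\[
\PP(\Omega_N)\geq e^{-\alpha(\mu(g)+\delta)}\;\EE e^{\alpha X_N(g)}\;\widetilde\PP(\Omega_N)
=e^{-\alpha(\mu(g)-Q(g)/2+\delta+o(1))}.
\]
Since $\mu(g)-Q(g)/2\leq Q^*(\mu)$, the bound follows as $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-tau}}

Let $E$ be the disjoint union of $E_0,\ldots,E_n$. Then $\Ba(E)=\prod_p\Ba(E_p)$ and $\Ma(E)=\prod_p\Ma(E_p)$, and the $\tau$-topology of $\Ma(E)$ is the product topology. Put $Q(f_0,\ldots,f_n)=\sum_pQ_p(f_p)$, so that $Q^*=I_{[0,n]}$. This form is regular because $Q_p(f)\leq\eta_p(f^2)$. The form $\Gamma_n$ is then regular too, because bounded integral operators preserve bounded pointwise convergence.

By Theorem~\ref{th-laplace}, Proposition~\ref{prop-ldp} applies to $(V^N_0,\ldots,V^N_n)/\sqrt\alpha$ with the form $Q$, and to $W^N_n/\sqrt\alpha$ with the form $\Gamma_n$. The second equality in \eqref{Jn} is Lemma~\ref{lem-dual} with $S=\Ba(E_n)$, $Af=(\Da_{p,n}f)_{0\leq p\leq n}$ and $\ell=\nu$.\qed

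\section{Moderate deviations for stochastic processes}\label{sec-proc}

\subsection{An equicontinuity estimate}

For a class $\Fa$ on $E_n$ satisfying (A1), we measure the oscillations of $W^N_n$ by their moment of order $\alpha$:
\[
\omega_n(\Fa,\delta)=\limsup_N\frac1{\sqrt\alpha}\,\big\|\,|W^N_n|_{\Fa(\delta)}\big\|_\alpha.
\]

\begin{lem}\label{lem-equi}
Assume (A2). For every $n$ and every such class, $\omega_n(\Fa,\delta)$ is finite for all $\delta>0$ and tends to $0$ with $\delta$.
\end{lem}

\begin{proof}
Let $r_N=\sup_{h\in\Fa(\delta)}\eta^N_n(h^2)^{1/2}\leq2$. The maximal inequality recalled in the appendix states that, for a universal constant $c$ and all $m\geq1$,
\begin{equation}\label{maximal}
\big\|\,|V^N_n|_{\Fa(\delta)}\big\|_m\leq c\sqrt m\;\|j_{\Fa}(r_N)\|_m.
\end{equation}
Since $W^N_n=V^N_n+\sqrt N(\Phi_n(\eta^N_{n-1})-\eta_n)$, condition (A2) gives
\begin{equation}\label{recursion}
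\omega_n(\Fa,\delta)\leq c\limsup_N\|j_{\Fa}(r_N)\|_\alpha+b_2\,\omega_{n-1}(\Fa',b_1\delta),
\end{equation}
where the last term is absent for $n=0$. As $j_{\Fa}(r_N)\leq j_{\Fa}(2)$, finiteness follows by induction, for all classes at once.

As in \cite{dhw}, we bound $r_N$ through a class of squares, $\Ga=\{(f-g)^2/4:f,g\in\Fa\}$. It satisfies (A1), since it is separable and $\Na(2s,\Ga)\leq\Na(s,\Fa)^2$. It contains $0$, so $\Ga\subset\Ga(2)$ and
\[
r_N^2\leq\delta^2+4N^{-1/2}\,|W^N_n|_{\Ga(2)}.
\]
From $\omega_n(\Ga,2)<\infty$ and $\alpha/N\to0$ we get $\limsup_N\|r_N^2\|_\alpha\leq\delta^2$. Now we use the concavity of the entropy integral, as in \cite{vw11}. It gives
\[
j_{\Fa}(r)\leq j_{\Fa}(\delta)\max(1,r/\delta)\leq j_{\Fa}(\delta)\,(1+r^2/\delta^2).
\]
The first term on the right of \eqref{recursion} is therefore at most $2c\,j_{\Fa}(\delta)$, which tends to $0$ with $\delta$. A second induction completes the proof.
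\end{proof}

\subsection{Proof of Theorem~\ref{th-proc}}

The rest is the standard exponential approximation argument; see \cite{wu}, \cite{arcones} and \cite[Section 4.2]{dz}. We give it in full. Write $X_N=W^N_n/\sqrt\alpha$, and let $\pi\nu=(\nu(f))_{f\in\Fa}$.

\emph{The rate function.} Apply Lemma~\ref{lem-dual} to the form $\Gamma_n$, with $S$ the space of finitely supported families $(u_f)_{f\in\Fa}$, $Au=\sum u_ff$ and $\ell(u)=\sum u_fv(f)$. This gives the equality in \eqref{IF}, because $\Gamma_n(1)=0$ forces $\nu(1)=0$ when $J_n(\nu)<\infty$. The infimum is attained when finite, so $\{I_{\Fa}\leq a\}=\pi\{J_n\leq a\}$.

\emph{Approximation.} The class $\Fa$ is totally bounded in $\LL_2(\eta_n)$. So there is a map $q_\delta:\Fa\to\Fa$ with finite range such that $f-q_\delta f\in\Fa(\delta)$ for all $f$. The map $\pi_\delta\nu=(\nu(q_\delta f))_{f\in\Fa}$ is continuous from $(\Ma(E_n),\tau)$ to $l_\infty(\Fa)$, and
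\[
|\pi\nu-\pi_\delta\nu|_{\Fa}\leq|\nu|_{\Fa(\delta)}.
\]
Given $a\geq0$ and $y>0$, we claim that for all small $\delta$,
\begin{equation}\label{approx}
\limsup_N\frac1\alpha\log\PP\big(|X_N|_{\Fa(\delta)}>y\big)<-a
\qquad\text{and}\qquad\sup_{J_n(\nu)\leq a}|\nu|_{\Fa(\delta)}\leq y.
\end{equation}
By Markov's inequality of order $\alpha$, the upper limit is at most $\log(\omega_n(\Fa,\delta)/y)$, so the first assertion follows from Lemma~\ref{lem-equi}. The lower bound of Theorem~\ref{th-tau} then shows that $J_n>a$ on the $\tau$-open set $\{\nu:|\nu|_{\Fa(\delta)}>y\}$. This is the second assertion.

\emph{Compactness.} By \eqref{approx}, $\pi$ is a uniform limit of continuous maps on the compact set $\{J_n\leq a\}$. Hence $\{I_{\Fa}\leq a\}$ is compact.

\emph{Upper bound.} Let $\Ca\subset l_\infty(\Fa)$ be closed and $0\leq a<\inf_{\Ca}I_{\Fa}$. The distance from $\Ca$ to the compact set $\{I_{\Fa}\leq a\}$ exceeds $2y$ for some $y>0$. Take $\delta$ as in \eqref{approx}. Then the $\tau$-closed set $\Ca'=\{\nu:\operatorname{dist}(\pi_\delta\nu,\Ca)\leq y\}$ does not meet $\{J_n\leq a\}$, and
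\[
\{\pi X_N\in\Ca\}\subset\{X_N\in\Ca'\}\cup\{|X_N|_{\Fa(\delta)}>y\}.
\]
By Theorem~\ref{th-tau} and \eqref{approx}, both events on the right have probability at most $e^{-\alpha(a+o(1))}$.

\emph{Lower bound.} Let $a=I_{\Fa}(v)<\infty$, and choose $\nu$ with $\pi\nu=v$ and $J_n(\nu)=a$. For $y>0$ and $\delta$ as in \eqref{approx},
\[
\{|\pi X_N-v|_{\Fa}<3y\}\supset\{|\pi_\delta X_N-\pi_\delta\nu|_{\Fa}<y\}\setminus\{|X_N|_{\Fa(\delta)}>y\}.
\]
By Theorem~\ref{th-tau}, the first event on the right has probability at least $e^{-\alpha(a+o(1))}$. By \eqref{approx}, the probability of the second is negligible in comparison.\qed

\section{Appendix}

We derive \eqref{maximal} from two textbook inequalities. Let $\epsilon_1,\ldots,\epsilon_N$ be independent uniform signs, independent of everything else, and let $m\geq1$.

\emph{Symmetrization} \cite[Lemma 2.3.6]{vw}. For independent variables $\zeta^1,\ldots,\zeta^N$ and a countable, uniformly bounded class $\Ha$ of measurable functions,
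\[
\Big\|\sup_{h\in\Ha}\Big|\sum_i\big(h(\zeta^i)-\EE h(\zeta^i)\big)\Big|\,\Big\|_m
\leq2\,\Big\|\sup_{h\in\Ha}\Big|\sum_i\epsilon_ih(\zeta^i)\Big|\,\Big\|_m.
\]

\emph{Dudley's bound} \cite[Corollary 2.2.5 and Lemma 2.2.7]{vw}. Let $T\subset\RR^N$ contain $0$ and lie in the centered Euclidean ball of radius $r$. Let $\Na_2(s,T)$ be the least number of Euclidean balls of radius $s$ that cover $T$. For a universal constant $c'$,
\[
\Big\|\sup_{u\in T}\Big|\sum_i\epsilon_iu_i\Big|\,\Big\|_m\leq c'\sqrt m\int_0^r\sqrt{1+\log\Na_2(s,T)}\,ds.
\]
(The reference bounds the sub-Gaussian Orlicz norm, which dominates $m^{-1/2}\|\cdot\|_m$ up to a universal factor.)

Apply the first inequality to the particles $\xi^i_n$, conditionally on $\Aa_{n-1}$. Then apply the second, conditionally on $\Aa_n$, to
\[
T=\big\{N^{-1/2}(h(\xi^1_n),\ldots,h(\xi^N_n)):\ h\in\Fa(\delta)\big\}.
\]
Here we can take $r=r_N$, and $\Na_2(s,T)\leq\Na(s/2,\Fa)^2$. The integral is thus at most $2\sqrt2\,j_{\Fa}(r_N)$. Raising to the power $m$ and taking expectations gives \eqref{maximal}.

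\end{document}
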